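\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{$\diamond$}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Optimal Growth Bounds for the Betti Numbers of Discriminant Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_{n,d}$ be the space of smooth complex hypersurfaces of degree $d$ in
$\PP^n$, with $n\geq2$ fixed. General estimates bound its total Betti number by
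$\exp(O(d^n\log d))$. We prove the bound $\exp(O(d^n))$ over every field, and
show that this is the true order of growth modulo $2$. The upper bound extends
to $\cA$-discriminants, with the normalized volume of $\cA$ in place of $d^n$.
The main new tool is an exponential formula that bounds the number of cells in
the complement of any projective hypersurface in terms of its polar degrees.
\end{abstract}

\keywords{Discriminant, Betti Number, Morse Theory, Polar Degree}

\maketitle

\section{Introduction}
How much homology does the space of smooth hypersurfaces have? The smooth
complex hypersurfaces of degree $d$ in $\PP^n$ form the complement $U_{n,d}$ of
the discriminant in $\PP^m$, where $m=\binom{n+d}{n}-1$. Vassiliev
\cite{Vassiliev} and Gorinov \cite{Gorinov} computed its rational cohomology in
several small cases, and Tommasi \cite{Tommasi} determined it in degrees up to
about $d/2$. Since $m$ has order $d^n$, most degrees lie outside this
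range.\footnote{Constants in $O$- and $\Theta$-notation depend only on $n$.}

Write $b(X;K)$ for the sum of the Betti numbers of $X$ over a field $K$. The
discriminant has degree $(n+1)(d-1)^n$, so the general estimates of Milnor and
Katz \cite{Milnor,Katz} give $b(U_{n,d};K)\leq\exp(O(d^n\log d))$. To our
knowledge, no better order of growth was known. The same logarithm appears for
the set $U_{n,d}(\R)$ of real points. Orevkov and Kharlamov \cite{OK} showed that
real plane curves of degree $d$ have $\exp(\Theta(d^2))$ isotopy types, while
their upper bound for the number of components of $U_{2,d}(\R)$ is
$\exp(O(d^2\log d))$. Such logarithms can be genuine: the total Betti number of
the moduli space of all curves of genus $g$ grows faster than any exponential in
$g$ \cite{HZ}. For hypersurfaces we remove the logarithm, and thereby determine
the order of growth.

\begin{thm}\label{Thm::Main}
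Let $n,d\geq2$ and $M:=(n+1)(n+2)d^n$.
\begin{itemize}
\item[(a)] $U_{n,d}$ is homotopy equivalent to a CW complex of dimension at most
$m$ that has at most $(eM/i)^i$ cells of dimension $\leq i$, for each
$1\leq i\leq m$. In particular, $b(U_{n,d};K)\leq e^M$ for every field $K$.
\item[(b)] For fixed $n$ and $d\to\infty$, both $b(U_{n,d};\F_2)$ and
$b(U_{n,d}(\R);\F_2)$ are $\exp(\Theta(d^n))$.
\end{itemize}
\end{thm}

Part (a) comes from a bound valid for every reduced hypersurface
$\Sigma\subset\PP^m$. Let $p_1,p_2,\ldots$ be the {\em polar degrees} of
$\Sigma$ (see Subsection \ref{Sub::Polar}). Thus $p_1$ is the degree of $\Sigma$
and $p_2$ is the class of a generic plane section.

\begin{thm}\label{Thm::Exp}
The complement $\PP^m\setminus\Sigma$ is homotopy equivalent to a CW complex of
dimension at most $m$ whose number of $i$-cells is at most the coefficient of
$t^i$ in
\[
\exp\Big(\sum_{a\geq1}(p_a+p_{a+1})\,t^a\Big).
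\]
\end{thm}

\begin{exa}
If $\Sigma$ is a union of $D>m$ hyperplanes then $p_1=D$ and the other polar
degrees vanish, so the bound is $D^i/i!$. For hyperplanes in general position
the $i$-th Betti number of the complement is $\binom{D-1}{i}$ for $i\leq m$. So
the factor $1/i!$, which B\'ezout's Theorem misses, is correct. \dia
\end{exa}

\begin{rem}
Since (a) counts cells, it bounds the total homology of any local system of rank
$\rho$ by $\rho e^M$. For $d\geq3$, the rational cohomology of the moduli space
$U_{n,d}/\mathrm{PGL}_{n+1}$ is a tensor factor of that of $U_{n,d}$ \cite{PS},
so it also has dimension at most $e^M$. For plane curves this is exponential in
the genus. Parts (a) and (b) together show that, for some $\eps=\eps(n)>0$, all
but an exponentially small fraction of $H_*(U_{n,d};\F_2)$ lies in degrees above
$\eps d^n$. Our lower bound is specific to characteristic $2$: we do not
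determine the order of growth of $b(U_{n,d};\mathbb{Q})$. \dia
\end{rem}

By Morse Theory, the cells correspond to critical points of the equation of
$\Sigma$ on generic affine subspaces. We write the logarithmic differential of
this equation as a sum of normal vectors to $\Sigma$, taken at the $D=\deg\Sigma$
points where a line meets $\Sigma$. Once these points are ordered, the critical
point equations are {\em linear} in the normal vectors, and each solution is
counted $D!$ times. This produces the exponential (Section \ref{Sec::Morse}).
The formula is effective for discriminants because their normal directions sweep
out a variety of dimension only $n$. The lower bounds are proved in Section
\ref{Sec::Lower}.

\section{Preliminaries}
Varieties are complex and reduced, but may be reducible. Throughout, $W$ is a
vector space of dimension $m+1$, $\Delta$ is a square-free form of degree
$D\geq1$ on $W$, and $\Sigma\subset\PP(W)$ is its zero set. We write $[t^i]F$
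for the coefficient of $t^i$ in $F$.

\subsection{Counting Isolated Solutions}
We use the following standard form of the theorems of B\'ezout and Bertini.

\begin{lem}\cite[Sec.\ 12.2]{Fulton}, \cite{Kleiman}\label{Lem::Bezout}
Let $Y$ be a projective variety of pure dimension $k$, with $k$ base point free
linear systems of classes $H_1,\ldots,H_k$. Any $k$ sections, one from each
system, have at most $\int_YH_1\cdots H_k$ isolated common zeros. Generic
sections have exactly this many common zeros, and these lie in any prescribed
dense open subset of $Y$.
\end{lem}

Now let $Y$ be quasi-projective of pure dimension $k$, and let
$\phi_j\colon Y\to E_j$, for $1\leq j\leq r$, be morphisms to affine spaces. For
$a\in\Z_{\geq0}^r$ with $|a|:=\sum_j a_j=k$, let $\deg_a(\phi_1,\ldots,\phi_r)$
be the number of $y\in Y$ such that, for every $j$, the point $\phi_j(y)$
satisfies $a_j$ generic affine-linear equations. When $r=1$ we simply write
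$\deg\phi_1$. The next lemma is a version of van der Waerden's classical formula
for the degree of a multi-cone.

\begin{lem}\label{Lem::Multi}
Any $k$ affine-linear equations in $(\phi_1,\ldots,\phi_r)$ have at most
\[
\sum_{|a|=k}\deg_a(\phi_1,\ldots,\phi_r)
\]
isolated solutions on $Y$. If $Y=Y_1\times\cdots\times Y_r$, where each $Y_j$ is
pure-dimensional and $\phi_j$ is a map on $Y_j$, then this sum equals
$\prod_j\deg\phi_j$.
\end{lem}

\begin{proof}
Choose an origin in each $E_j$. Let $\overline Y$ be a projective variety,
containing $Y$ as a dense open subset, on which each $\phi_j$ extends to a
morphism to $\PP(\C\oplus E_j)$. Let $L_j$ be the pullback of the tautological
line bundle and $H_j:=-c_1(L_j)$. By Lemma \ref{Lem::Bezout} we have
$\deg_a=\int_{\overline Y}H_1^{a_1}\cdots H_r^{a_r}$.

The bundle $P$ of lines in $L_1\oplus\cdots\oplus L_r$ has dimension $k+r-1$ and
maps to $\PP\big(\bigoplus_j(\C\oplus E_j)\big)$. Let $\zeta$ be the pullback of
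the hyperplane class. The Segre class of $\bigoplus_jL_j$ is
$\prod_j(1-H_j)^{-1}$ \cite[Ch.\ 3]{Fulton}, so
\[
\int_P\zeta^{k+r-1}=\sum_{|a|=k}\int_{\overline Y}H_1^{a_1}\cdots H_r^{a_r}.
\]
A point of $P$ over $y\in Y$ has homogeneous coordinates
$(s_j,w_j)=s_j\cdot(1,\phi_j(y))$ for $1\leq j\leq r$. Impose the $r-1$ equations
$s_1=\cdots=s_r$, and replace each given equation $c+\sum_j\ell_j(\phi_j)=0$ by
$cs_1+\sum_j\ell_j(w_j)=0$. Over $Y$, the solution set of these $k+r-1$ linear
equations is homeomorphic to the original one. Lemma \ref{Lem::Bezout} now gives
the first assertion.

For a product, $\deg_a$ vanishes unless $a_j\leq\dim Y_j$ for all $j$. This
leaves only the term with $a_j=\dim Y_j$, which is $\prod_j\deg\phi_j$.
\end{proof}

\subsection{Polar Degrees and $\cA$-discriminants}\label{Sub::Polar}
The {\em conormal variety} $C\subset\PP(W)\times\PP(W^*)$ of $\Sigma$ is the
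closure of the set of pairs $([y],[d\Delta_y])$ with $[y]$ a smooth point of
$\Sigma$. It has pure dimension $m-1$. Let $H$ and $\check H$ be the two
hyperplane classes. The polar degrees of $\Sigma$ are
\[
p_a:=\int_CH^{m-a}\check H^{a-1}\quad\text{for }1\leq a\leq m,
\qquad p_a:=0\quad\text{for }a>m.
\]

Let $\cA\subset\Z^n$ be a set of $m+1$ points that affinely generates $\Z^n$.
Let $V$ be its {\em normalized volume}, i.e., $n!$ times the volume of its
convex hull. Take $W$ to be the space of Laurent polynomials with exponents in
$\cA$. The map $x\mapsto[x^\alpha]_{\alpha\in\cA}$ embeds $(\C^*)^n$ in
$\PP(W^*)$, and the closure $X_\cA$ of its image has degree $V$
\cite[Ch.\ 6]{GKZ}. The {\em $\cA$-discriminant variety} $\nabla_\cA$ is the
closure of the set of $[f]\in\PP(W)$ with a singular zero in $(\C^*)^n$.

\begin{lem}\label{Lem::Toric}
If $\nabla_\cA$ is a hypersurface then its polar degrees satisfy
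$p_a\leq\binom{n+1}{a}V$.
\end{lem}

\begin{proof}
By biduality \cite[Ch.\ 1]{GKZ}, $C$ is the closure of the set of
$([f],x)\in\PP(W)\times(\C^*)^n$ with
\[
f(x)=x_1\frac{\partial f}{\partial x_1}(x)=\cdots
=x_n\frac{\partial f}{\partial x_n}(x)=0.
\]
These $n+1$ equations are bilinear in $f$ and $(x^\alpha)_{\alpha\in\cA}$. For
$a\leq m$, the number $p_a$ counts the solutions for which $[f]$ lies in a
generic $\PP^a$ and $(x^\alpha)_\alpha$ satisfies $a-1$ generic linear equations.
Lemma \ref{Lem::Bezout} bounds their number by
\[
\int_{\PP^a\times X_\cA}(H+\check H)^{n+1}\check H^{a-1}=\binom{n+1}{a}V.
\qedhere
\]
\end{proof}

\section{Morse Theory and Normal Vectors Along a Line}\label{Sec::Morse}
For $1\leq i\leq m$, let $W_i\subseteq W$ be a generic subspace of dimension
$i+1$. Let $\mu_i$ be the number of points in a generic fiber of the gradient map
\[
\PP(W_i)\setminus\Sigma\to\PP(W_i^*),\qquad [f]\mapsto[d\Delta_f|_{W_i}],
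\]
and set $\mu_0:=1$. We need the following theorem of Dimca and Papadima, in the
iterated form given by Huh.

\begin{lem}\cite[Thm.\ 1]{DP}, \cite{Huh}\label{Lem::DP}
$\PP(W)\setminus\Sigma$ is homotopy equivalent to a CW complex with exactly
$\mu_i$ cells of dimension $i$ for $0\leq i\leq m$, and no other cells.
\end{lem}

Fix $i\geq1$ and a generic $\lambda\in W_i^*$. Let
$B:=\{f\in W_i\mid\lambda(f)=1\}$, let $B_0:=\ker\lambda$ be its space of
directions, and let $h:=\Delta|_B$. By Euler's identity
$d\Delta_f(f)=D\Delta(f)$, the fiber of the gradient map over $[\lambda]$ avoids
$\PP(B_0)$. So this fiber is identified with
\begin{equation}\label{Eq::S}
S:=\{f\in B\mid h(f)\neq0,\ dh_f=0\},\qquad\text{and}\qquad |S|=\mu_i.
\end{equation}

The form $\Delta|_{W_i}$ is square-free, so a generic line through any given
point of $\PP(W_i)\setminus\Sigma$ meets $\Sigma$ in $D$ distinct points. Since
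$S$ is finite, we can choose $g\in B_0$ with $\Delta(g)\neq0$ such that the open
set
\[
B^\circ:=\{f\in B\mid h(f)\neq0\text{ and }\tau\mapsto h(f-\tau g)
\text{ has }D\text{ distinct roots}\}
\]
contains $S$. Then
\[
\Gamma:=\{(f,\tau)\in B^\circ\times\C\mid h(f-\tau g)=0\}
\]
is an unramified cover of $B^\circ$ of degree $D$. On $\Gamma$ put $y:=f-\tau g$.
We have $\tau\neq0$ because $h(f)\neq0$, and $dh_y(g)\neq0$ because the root
$\tau$ is simple. So we can define a scaled normal vector
\begin{equation}\label{Eq::v}
v\colon\Gamma\to B_0^*,\qquad v(f,\tau):=\frac{dh_y}{\tau\,dh_y(g)}.
\end{equation}

\begin{lem}\label{Lem::Trace}
If $f\in B^\circ$ and $\tau_1,\ldots,\tau_D$ are the roots of $h(f-\tau g)$,
then
\[
\frac{dh_f}{h(f)}=\sum_{j=1}^Dv(f,\tau_j).
\]
\end{lem}

\begin{proof}
The leading coefficient of $h(f-\tau g)$ in $\tau$ is $(-1)^D\Delta(g)$. Hence
$h(f)=\Delta(g)\,\tau_1\cdots\tau_D$. Locally the $\tau_j$ are holomorphic
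functions of $f$. Differentiating $h(f-\tau_jg)=0$ gives
$d\tau_j=dh_{y_j}/dh_{y_j}(g)$, where $y_j=f-\tau_jg$. So
$d\tau_j/\tau_j=v(f,\tau_j)$.
\end{proof}

For discriminants, the factorization in this proof is the classical expression
of $\Delta$ as a product of critical values. Next we measure the cost of imposing
linear conditions on one summand.

\begin{lem}\label{Lem::OneRoot}
Let $1\leq a\leq i$, and let $L\subset B_0^*$ be a generic affine subspace of
codimension $a$. Then $\Gamma_L:=v^{-1}(L)$ is empty or of pure dimension $i-a$,
and the projection $\pi_L\colon\Gamma_L\to B$ satisfies
$\deg\pi_L\leq p_a+p_{a+1}$.
\end{lem}

\begin{proof}
The dimension statement is Bertini's Theorem. Put $k:=i-a$. Since $0\notin L$,
we can define $L$ by equations $\ell_1=\cdots=\ell_{a-1}=0$ and $\ell_a=1$, where
the $\ell_j$ are linear forms. By \eqref{Eq::v}, the equations of $\Gamma_L$ are
\begin{equation}\label{Eq::GammaL}
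\ell_1(dh_y)=\cdots=\ell_{a-1}(dh_y)=0,\qquad
\tau=\frac{\ell_a(dh_y)}{dh_y(g)}.
\end{equation}
So $y$ determines the point $(f,\tau)\in\Gamma_L$. Moreover, $[y]$ is a smooth
point of $\Sigma$, and $dh_y$ is the restriction of $d\Delta_y$ to $B_0$. It
follows that $(f,\tau)\mapsto([y],[d\Delta_y])$ identifies $\Gamma_L$ with an open
subset of the part of $C$ cut out by $m-i$ linear equations in $[y]$ and $a-1$
linear equations in $[d\Delta_y]$.

Since $f=y+\tau g$, affine-linear equations in $f$ are affine-linear in
$(y,\tau)$. As $\tau$ takes values in a line, Lemma \ref{Lem::Multi} gives
\[
\deg\pi_L\leq\deg_{(k,0)}(y,\tau)+\deg_{(k-1,1)}(y,\tau),
\]
where the second term is absent if $k=0$.

The points counted by the first term are isolated solutions on $C$ of
$(m-i)+k=m-a$ linear equations in $[y]$ and $a-1$ linear equations in
$[d\Delta_y]$. By Lemma \ref{Lem::Bezout} there are at most $p_a$ of them. For
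the second term, \eqref{Eq::GammaL} shows that an equation $\tau=c$ is the linear
equation $\ell_a(dh_y)=c\,dh_y(g)$. So we now have $m-a-1$ equations in $[y]$ and
$a$ equations in $[d\Delta_y]$, and hence at most $p_{a+1}$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Exp}]
Put $q_a:=p_a+p_{a+1}$ and $Q(t):=\sum_{a\geq1}q_at^a$. By Lemma \ref{Lem::DP} it
suffices to show that $\mu_i\leq[t^i]\exp Q(t)$ for $1\leq i\leq m$.

Let $Z$ be the variety of tuples $(f,\tau_1,\ldots,\tau_D)$, where $f\in B^\circ$
and $\tau_1,\ldots,\tau_D$ is an ordering of the roots of $h(f-\tau g)$. It is an
unramified cover of $B^\circ$ of degree $D!$, so it has pure dimension $i$. Let
$v_j:=v(f,\tau_j)$. By Lemma \ref{Lem::Trace} and \eqref{Eq::S}, the $i$ linear
equations $v_1+\cdots+v_D=0$ have exactly $D!\,\mu_i$ solutions on $Z$. Lemma
\ref{Lem::Multi} yields
\begin{equation}\label{Eq::Sum}
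D!\,\mu_i\leq\sum_{a\in\Z_{\geq0}^D,\ |a|=i}\deg_a(v_1,\ldots,v_D).
\end{equation}

Fix $a$, and put $J:=\{j\mid a_j>0\}$ and $r:=|J|$. For each $j\in J$ choose a
generic affine subspace $L_j\subset B_0^*$ of codimension $a_j$. Let $T$ be the
set of tuples $(f,(\tau_j)_{j\in J})$ such that the $\tau_j$ are distinct and
$(f,\tau_j)\in\Gamma_{L_j}$ for all $j\in J$. The remaining roots can be ordered
freely, so $T$ is finite and
\[
\deg_a(v_1,\ldots,v_D)=(D-r)!\,|T|.
\]

The variety $\prod_{j\in J}\Gamma_{L_j}$, with points $(f_j,\tau_j)_{j\in J}$, is
empty or has pure dimension $\sum_{j\in J}(i-a_j)=(r-1)i$. Requiring all the
$f_j$ to be equal imposes $(r-1)i$ affine-linear equations. The set $T$ is the
open subset of their solution set on which the $\tau_j$ are distinct. Being
finite, it consists of isolated solutions. So Lemmas \ref{Lem::Multi} and
\ref{Lem::OneRoot} give $|T|\leq\prod_{j\in J}q_{a_j}$.

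There are $\binom Dr$ sets $J$ of size $r$, and $\binom Dr(D-r)!=D!/r!$.
Dividing \eqref{Eq::Sum} by $D!$, we obtain
\[
\mu_i\leq\sum_{r=1}^D\frac1{r!}
\sum_{\substack{a_1+\cdots+a_r=i\\ a_1,\ldots,a_r\geq1}}q_{a_1}\cdots q_{a_r}
\leq[t^i]\exp Q(t).\qedhere
\]
\end{proof}

\begin{cor}\label{Cor::Toric}
Suppose $\cA\subset\Z^n$ has $m+1$ points, affinely generates $\Z^n$, and has
normalized volume $V$. Suppose $\nabla_\cA$ is a hypersurface, and put
$M:=(n+1)(n+2)V$. Then the numbers $\mu_i$ of $\nabla_\cA$ satisfy
\[
\mu_0+\cdots+\mu_i\leq(eM/i)^i\leq e^M\qquad\text{for }1\leq i\leq m.
\]
In particular, $b(\PP^m\setminus\nabla_\cA;K)\leq e^M$ for every field $K$.
\end{cor}

\begin{proof}
By Lemma \ref{Lem::Toric}, for $a\geq1$ we have
\[
q_a\leq\binom{n+2}{a+1}V=\frac{n+2}{a+1}\binom{n+1}{a}V
\leq\frac{n+2}{2}\binom{n+1}{a}V.
\]
Also $e^x-1\leq2x$ on $[0,1]$. So for $0<t\leq1/(n+1)$ we get
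\[
Q(t)\leq\frac{n+2}{2}\,V\big((1+t)^{n+1}-1\big)\leq Mt.
\]
The irreducible variety $X_\cA$ lies in no hyperplane, so its degree exceeds its
codimension. Thus $m\leq V+n-1\leq(n+2)V$, and we may take $t:=i/M$. Then
\[
\mu_0+\cdots+\mu_i\leq t^{-i}\sum_j\mu_jt^j\leq t^{-i}e^{Q(t)}\leq(eM/i)^i.
\]
Finally, $(eM/x)^x$ attains its maximum over $x>0$ at $x=M$.
\end{proof}

\section{Discriminants with Many Real Chambers}\label{Sec::Lower}
From now on $n,d\geq2$, $W$ is the space of polynomials of degree at most $d$ in
$x_1,\ldots,x_n$, and $\Delta$ is the classical discriminant. Then
$\Sigma=\nabla_\cA$, where $\cA$ consists of all exponents of degree at most $d$,
and $V=d^n$. We first show that the estimate for $\mu_i$ in Corollary
\ref{Cor::Toric} is sharp up to a factor $\exp(O(i))$, for all $i$ up to a fixed
fraction of $m$.

\begin{prop}\label{Prop::Lower}
If $k:=\lfloor d/n\rfloor$ and $1\leq i<k^n$ then $\mu_i\geq\binom{k^n-1}{i}$.
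\end{prop}

\begin{proof}
The polynomial $f_0:=\sum_{j=1}^n\prod_{l=1}^k(x_j-l)^2\in W$ has a
non-degenerate minimum, with value $0$, at each point $z$ of
$G:=\{1,\ldots,k\}^n$. For real $f$ near $f_0$, let $c_z(f)$ be the critical
value of $f$ near $z$. This is an analytic function whose differential at $f_0$
is evaluation at $z$, and $c_z(f)=0$ implies $\Delta(f)=0$.

Since $n(k-1)\leq d$, every function on $G$ is the restriction of an element of
$W$. So we can choose real $g_0,\ldots,g_i\in W$ such that the $k^n$ hyperplanes
$g_0(z)+\sum_lu_lg_l(z)=0$ are in general position in $\R^i$. They cut out
$\binom{k^n-1}{i}$ bounded regions. Fix an open ball containing the closures of
these regions. As $\eps\to0$, the functions
\[
u\mapsto\eps^{-1}c_z\Big(f_0+\eps g_0+\eps\sum_lu_lg_l\Big)
\]
converge to $g_0(z)+\sum_lu_lg_l(z)$, uniformly on the closed ball. So for small
$\eps>0$, the sign conditions of each bounded region, imposed on these functions,
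define a non-empty open set with compact closure in the ball. These sets are
disjoint, and $\Delta$ vanishes on their boundaries.

This remains true when the affine space is moved slightly to a generic real
affine space $B$. Then $|\Delta|$ has a positive maximum in each of the open
sets, and \eqref{Eq::S} applies.
\end{proof}

To bound Betti numbers from below we need chambers that remain distinct in the
whole real projective space. The following estimate goes back to Orevkov and
Kharlamov \cite{OK}. For completeness we include a proof, which uses nesting
trees and polynomial approximation.

\begin{lem}\label{Lem::Types}
For fixed $n\geq2$ there is a $\gamma>0$ such that $U_{n,d}(\R)$ has at least
$2^{\gamma d^n}$ connected components for all large $d$.
\end{lem}

\begin{proof}
The isotopy type of the real zero set is constant on each component, so it
suffices to construct that many isotopy types. All constants below depend only
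on $n$.

\smallskip
{\bf Step 1: Nested boxes.}
A {\em box} is an axis-parallel cube with vertices in $\Z^n$. We define
{\em patterns}, which are collections of boxes with pairwise disjoint boundaries.
A pattern of level $0$ is a box of side $s_0:=2^{n+1}$ containing either one or
two unit boxes. A pattern of level $j+1$ is a box of side $s_{j+1}:=2s_j+11$
containing $2^n$ disjoint boxes of side $s_j+4$. The $l$-th of these contains an
arbitrary pattern of level $j$ and, beside it, a row of $l$ unit boxes. There is
room for this row because $n\geq2$ and $2l\leq s_j$.

A pattern of level $j$ involves $2^{nj}$ binary choices, and $s_j=O(2^j)$. Its
nesting tree determines all the choices, since the $l$-th child of the root is
recognized by having exactly $l$ leaves among its own children.

\smallskip
{\bf Step 2: Smoothing.}
Fix a pattern of level $j$ in $[0,s_j]^n$. Let $\chi(x)$ be $+1$ or $-1$
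according as $x$ lies in an even or odd number of boxes. Let $\rho$ be a smooth
even function of integral $1$, positive on $(-\frac14,\frac14)$ and zero
elsewhere. Let $\varphi$ be the convolution of $\chi$ with $\prod_l\rho(x_l)$.

Within sup-distance $\frac14$ of the boundary of a box we have
$\varphi=\pm(1-2\prod_l\theta_l(x_l))$, where the $\theta_l$ are the smoothed
indicator functions of its sides. Elsewhere $\varphi=\pm1$. Each ray from the
center of the box meets $\{\prod_l\theta_l=\frac12\}$ once, and transversally. So
$\{\varphi=0\}$ is a regular level set consisting of spheres nested like the
boxes. Up to translation, there are only finitely many possibilities for the
restriction of $\varphi$ to a unit lattice cube. Hence the derivatives of
$\varphi$ of order at most $2$ are uniformly bounded, and
$|\varphi|+|\nabla\varphi|\geq c$ for a constant $c\in(0,1)$.

\smallskip
{\bf Step 3: Approximation.}
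Put $R:=2\sqrt n\,(s_j+1)$ and $\psi(x):=\varphi(Rx)$. Then $\psi=1$ for
$|x|\geq\frac12$, and $|\psi|+|\nabla\psi|/R\geq c$ everywhere. We use the
following Jackson theorem \cite{BBL}: if $u$ is a $C^2$ function supported in the
unit ball and $\kappa\geq1$, then some polynomial $P$ of degree at most $\kappa$
satisfies
\[
|P-u|=O(\kappa^{-2}\|u\|_{C^2})\quad\text{and}\quad
|\nabla(P-u)|=O(\kappa^{-1}\|u\|_{C^2})\qquad\text{for }|x|\leq2.
\]
Apply this to $\psi-1$ with $\kappa:=\lceil C_0R\rceil$, where $C_0$ is a large
constant. We obtain a real polynomial $P$ of degree at most $\kappa$ with
$|P-\psi|+|\nabla(P-\psi)|/R\leq c/4$ for $|x|\leq2$. Chebyshev's inequality on
lines through the origin then gives $|P(x)|\leq2|x|^\kappa$ for $|x|\geq2$.

Suppose $d\geq\kappa+3$. Let $d'$ be the largest even integer not exceeding $d$,
and put $F:=P+|x|^{d'}$. Then $F>0$ for $|x|\geq\frac12$, and $F$ has no real
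zeros at infinity. If $C_0$ is large then
$|F-\psi|+|\nabla(F-\psi)|/R\leq c/2$ for $|x|\leq\frac12$. So no function on the
segment from $\psi$ to $F$ has a real singular zero, and $\{F=0\}$ is isotopic to
$\{\psi=0\}$. Homogenize $F$ to degree $d$. If $d$ is odd, this adds the
hyperplane at infinity as a disjoint one-sided component. A small real
perturbation now gives a point of $U_{n,d}(\R)$ with the same isotopy type.

Each of our spheres bounds a ball on exactly one side in $\R\PP^n$. So the
isotopy type determines the nesting tree, and we obtain $2^{2^{nj}}$ different
types. Since $\kappa=O(2^j)$, we may choose $j$ with $2^j=\Theta(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
Part (a) follows from Lemma \ref{Lem::DP} and Corollary \ref{Cor::Toric} with
$V=d^n$. For (b), note that $U_{n,d}(\R)$ is the fixed set of complex conjugation
on $U_{n,d}$. The Smith inequality \cite[Ch.\ III]{Bredon} states that the total
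mod $2$ Betti number of the fixed set is at most that of the whole space.
Together with Lemma \ref{Lem::Types} and part (a), it gives
\[
2^{\gamma d^n}\leq b(U_{n,d}(\R);\F_2)\leq b(U_{n,d};\F_2)\leq e^{(n+1)(n+2)d^n}
\]
for all large $d$.
\end{proof}

\end{document}
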